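# Universal acyclic resolutions without loss of dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Levin's 2003 conjecture on $n$-dimensional acyclic resolutions that preserve cohomological dimensions for an arbitrary collection of abelian groups. In addition, the resolutions are $UV^{n-2}$-maps and can be controlled over countably many closed subsets at once. We also find the optimal form of Levin's theorem on $UV^{n-1}$ resolutions for finitely generated groups, and answer his question about cohomological dimension one in the negative.

## 1. Introduction

A compactum is a nonempty compact metric space. Coefficient groups are abelian, and the cohomology of compacta is Čech cohomology. We write $\dim_G X\le k$ if $H^j(X,A;G)=0$ for all $j>k$ and all closed $A\subset X$.

A compactum is *$G$-acyclic* if its reduced cohomology with coefficients in $G$ vanishes. It is $UV^m$ if, when it is embedded in the Hilbert cube, every neighbourhood $U$ contains a neighbourhood $V$ such that all maps $S^i\to V$, $0\le i\le m$, are null-homotopic in $U$. A map is $G$-acyclic, or $UV^m$, if all its fibres are.

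Throughout, $n\ge2$. An *$n$-resolution* of a compactum $X$ is a surjective map $r:Z\to X$ from a compactum with $\dim Z\le n$. We study the condition
$$\dim_G Z\le\max\{2,\dim_G X\}.\tag{$*$}$$

### Known results

The subject begins with the cell-like resolution theorem of Edwards and Walsh [W] and with Dranishnikov's acyclic resolutions (see [D2]). The strongest results I know in this direction are due to Levin.

1. [L1] Every compactum $X$ has a $UV^{n-1}$ $n$-resolution that is $G$-acyclic and satisfies $(*)$ for every *finitely generated* $G$ with $\dim_GX\le n$. Levin asks whether the number $2$ in $(*)$ can be removed.
2. [L2] If $\dim_{\mathbb Z}X\le n$, there is a cell-like $n$-resolution satisfying $(*)$ for all $G$.
3. [L3] Statement 1 holds for arbitrary groups if one allows $\dim Z\le n+1$.
4. [L4, Theorem 1.5] A $G$-acyclic $n$-resolution of $X$ exists if and only if $\dim_HX\le n$ for all $H\in\overline{\sigma(G)}$. This theorem does not provide $(*)$.

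Here $\sigma(G)$ is the Bockstein basis of $G$. It contains

- $\mathbb Z_{(p)}$ if $G/\operatorname{Tor}G$ is not $p$-divisible;
- $\mathbb Q$ if $G/\operatorname{Tor}G$ is nonzero and divisible;
- $\mathbb Z/p$ if $\operatorname{Tor}_pG$ is not $p$-divisible;
- $\mathbb Z_{p^\infty}$ if $\operatorname{Tor}_pG$ is nonzero and $p$-divisible.

For a collection $\mathcal G$ of groups, $\overline{\sigma(\mathcal G)}$ is the closure of $\bigcup_{G\in\mathcal G}\sigma(G)$ under the membership rules
$$\mathbb Z/p\Leftrightarrow\mathbb Z_{p^\infty},\qquad \mathbb Z_{(p)}\Rightarrow\mathbb Q,\qquad(\mathbb Q\text{ and }\mathbb Z_{p^\infty})\Rightarrow\mathbb Z_{(p)}.$$
As in [L3], the closure is applied to the whole union.

**Conjecture** (Levin [L3, Conjecture 1.6]; compare [L4, Conjecture 1.7]). *If $\dim_HX\le n$ for all $H\in\overline{\sigma(\mathcal G)}$, then $X$ has an $n$-resolution that is $G$-acyclic and satisfies $(*)$ for every $G\in\mathcal G$.*

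For $n=2$ this follows from statement 4, since $(*)$ is then automatic. To my knowledge it has remained open for $n\ge3$.

### New results

**Theorem A.** *Let $X$ be a compactum, $n\ge2$, $R$ a unital subring of $\mathbb Q$, and $\mathcal A$ a countable family of nonempty closed subsets of $X$. There is a $UV^{n-2}$ $n$-resolution $r:Z\to X$, which is $UV^{n-1}$ if $R=\mathbb Z$, such that the following hold for every $A\in\mathcal A$ and every $R$-module $G$.*

*(a) If $\dim_RA\le n$, or if $G$ is a torsion group, then*
$$\dim_Gr^{-1}(A)\le\max\{2,\dim_GA\}.$$

*(b) The fibres over $A$ are $G$-acyclic if $\dim_RA\le n$. They are also $G$-acyclic if $G$ is a torsion group and $\dim_{\mathbb Z/p}A\le n$ for every prime $p$ with $\operatorname{Tor}_pG\ne0$.*

The case $R=\mathbb Z$, $\mathcal A=\{X\}$ contains statement 1. Indeed, let $G$ be finitely generated with $\dim_GX\le n$. Then either $\dim_{\mathbb Z}X\le n$, or $G$ is finite and $\dim_{\mathbb Z/p}X\le n$ for all $p$ dividing $|G|$. Resolutions of a different kind over sequences of closed subsets, for the single group $\mathbb Z/p$, were constructed by Rubin and Tonić [RT].

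**Theorem B.** *Every compactum $X$ has, for every $n\ge2$, a $UV^{n-2}$ $n$-resolution satisfying $(*)$ for **all** abelian groups $G$. It is $G$-acyclic whenever $\dim_GX<n$, and whenever $G$ is torsion-free and $\dim_GX\le n$.*

With $n+1$ in place of $n$, this contains statement 3.

**Theorem C.** *Levin's conjecture is true, and the resolution can be chosen to be $UV^{n-2}$. If all groups in $\mathcal G$ are torsion, it can be chosen to be $UV^{n-1}$. Otherwise it can be chosen to satisfy $(*)$ for all abelian groups.*

The hypothesis of the conjecture is necessary [L3, L4], so Theorem C is an exact criterion. The last theorem shows that, outside the cell-like case of statement 2, our extension of statement 1 is optimal for each individual compactum.

**Theorem D.** *Suppose $\dim_{\mathbb Z}X>n\ge2$. Let $r:Z\to X$ be given by Theorem A with $R=\mathbb Z$ and $X\in\mathcal A$. Let $r':Z'\to X$ be any $UV^{n-1}$ $n$-resolution. Then, for every $G\ne0$,*
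$$\dim_GZ'\ \ge\ \dim_GZ=\begin{cases}\min\{n,\max\{2,\dim_GX\}\}&\text{if $G$ is torsion},\\ n&\text{otherwise}.\end{cases}$$
*Moreover, if $r'$ is $G$-acyclic, then $G$ is torsion and $r$ is $G$-acyclic.*

Thus $UV^{n-2}$ cannot be improved to $UV^{n-1}$ in Theorem B or in the non-torsion case of Theorem C.

Theorem D also answers the question of [L1]. By Dranishnikov's realization theorem [D2], there is a compactum $X$ with $\dim X=\dim_{\mathbb Q}X=n+1$ and $\dim_{\mathbb Z/p}X=1$. Every $UV^{n-1}$ $n$-resolution $Z'\to X$ then has $\dim_{\mathbb Z/p}Z'\ge2$. So the number $2$ cannot be removed from statement 1 for any $n\ge2$. The obstructions in dimension one given in [L2, L4] use the group $\mathbb Q$, which is not finitely generated.

### Method

The inverse-limit scheme comes from Edwards, Walsh, Dranishnikov and Levin. The auxiliary space in Proposition 4.2 is a variant of Levin's standard resolution [L2]. Allowing torsion of order invertible in $R$ in the approximating polyhedra goes back to Dranishnikov, and is used in dimension $n+1$ in [L3].

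The new ingredient is Lemma 3.3. It builds each polyhedron as a finite $n$-dimensional model for a diagram of homotopy fibres, and it yields both acyclicity and dimension control. For $n=2$ it uses finite, possibly nonabelian, fundamental groups. No earlier resolution theorem is used in the proofs.

## 2. Background

We use the following published results. For (F1) and (F2), see [D2].

**(F1) Bockstein theory.** For compacta, $\dim_G=\sup\{\dim_H:H\in\sigma(G)\}$, and
$$\dim_{\mathbb Z_{p^\infty}}\le\dim_{\mathbb Z/p}\le\dim_{\mathbb Z_{p^\infty}}+1,$$
$$\max\{\dim_{\mathbb Q},\dim_{\mathbb Z/p}\}\le\dim_{\mathbb Z_{(p)}}\le\max\{\dim_{\mathbb Q},\dim_{\mathbb Z_{p^\infty}}+1\}.$$
In particular, $\dim_H\le\dim_{\mathbb Z/p}$ if $H$ is $p$-torsion, and $\dim_H\le\dim_\Lambda$ if $H$ is a module over a subring $\Lambda\subset\mathbb Q$. The coefficient exact sequence gives $\dim_{H/I}\le\max\{\dim_H,\dim_I-1\}$.

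**(F2) Čech cohomology.** On compacta it is continuous under inverse limits, commutes with direct limits of coefficients, and has exact sequences
$$0\to\tilde H^j(Y;\Lambda)\otimes_\Lambda G\to\tilde H^j(Y;G)\to\operatorname{Tor}^\Lambda(\tilde H^{j+1}(Y;\Lambda),G)\to0$$
for modules $G$ over a subring $\Lambda\subset\mathbb Q$. One has $\dim_GY\le k$ if and only if every map from a closed subset of $Y$ to $K(G,k)$ extends over $Y$. A surjective $G$-acyclic map of compacta does not raise $\dim_G$ (Vietoris–Begle).

**(F3)** (Dranishnikov [D1].) Let $Y$ be a compactum and $W$ a simply connected CW complex. Then $\dim_{H_i(W)}Y\le i$ for all $i\ge2$ if and only if $\dim_{\pi_i(W)}Y\le i$ for all $i\ge2$.

**(F4)** (Levin [L2, Proposition 2.2].) Call a space $W$ *$Y$-suitable* if it is simply connected, has only finitely many nonzero homotopy groups, and $\dim_{\pi_i(W)}Y\le i$ for all $i\ge2$. Every map from a closed subset of a compactum $Y$ to a $Y$-suitable CW complex extends over $Y$.

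**(F5) Functorial constructions** [BK, I.2 and V.3]. For a space $T$, put $T^c=|\operatorname{Sing}T|$. The natural map $T^c\to T$ is a weak equivalence.

For a commutative ring $\Lambda$, let $\Lambda T$ be the realization of the simplicial set of finite sums $\sum\lambda_js_j$ of singular simplices with $\sum\lambda_j=1$. Then $\pi_i(\Lambda T)=\tilde H_i(T;\Lambda)$, and the natural map $T^c\to\Lambda T$ induces the Hurewicz homomorphism. This map is surjective on $H^*(-;\Lambda)$, since a singular cocycle extends linearly to a cocycle on $\Lambda T$.

For $R\subset\mathbb Q$ there is a natural map $T^c\to T_R:=|R_\infty\operatorname{Sing}T|$. For simply connected $T$, it tensors the homotopy and reduced homology groups with $R$. Using simplicial Moore–Postnikov sections, we also have a natural map $T_R\to P_mT_R$. It is an isomorphism on $\pi_i$ for $i\le m$, and its target has no higher homotopy groups.

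## 3. Finite models

Fix $X$, $n$ and $R$ until the end of Section 5.

Call a group, not necessarily abelian, *negligible* if each finitely generated subgroup is finite of order invertible in $R$. If $C$ is an abelian negligible normal subgroup of $\Gamma$ and $\Gamma/C$ is finite and negligible, then $\Gamma$ is negligible. Indeed, a finitely generated subgroup meets $C$ in a subgroup of finite index, which is finitely generated and hence finite.

Call a nonempty space *admissible* if it is $(n-2)$-connected and its group $\pi_{n-1}$ is negligible. For $R=\mathbb Z$ this means $(n-1)$-connected.

If $T$ is an admissible compact polyhedron with $\dim T\le n$, then $\pi_{n-1}T$ is finitely generated. Consequently
$$\begin{gathered}\pi_{n-1}T\text{ and }H_{n-1}T\text{ are finite and negligible},\\ H_nT\text{ is free of finite rank},\qquad\tilde H_iT=0\quad(i\ne n-1,n).\end{gathered}\tag{1}$$

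### Diagrams

Let $J$ be a finite simplicial complex, regarded as the poset of its nonempty simplices. A *diagram* on $J$ is a functor from $J$ to spaces. A *morphism* of diagrams is a natural transformation.

A *$J$-complex* is a simplicial complex $L$ covered by subcomplexes $L(\alpha)$, $\alpha\in J$, such that
$$L(\alpha)\cap L(\beta)=L(\alpha\cap\beta),\qquad L(\emptyset)=\emptyset.$$
It is a diagram via inclusions. For a subcomplex $J_0$, put $L(J_0)=\bigcup_{\alpha\in J_0}L(\alpha)$. A *model* over $J$ is a finite $J$-complex of dimension at most $n$ in which every $L(\alpha)$ is admissible.

A $J$-complex $L$ with a morphism to a diagram $E$ can be built one simplex at a time, in order of increasing dimension. The maps already chosen over the proper faces of $\alpha$ glue to a map $L(\partial\alpha)\to E(\alpha)$. It suffices to enlarge $L(\partial\alpha)$ by new simplices to a complex $L(\alpha)$, and to extend this map over $L(\alpha)$.

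We attach cells along simplicial maps, using simplicial mapping cylinders as in [H, Theorem 2C.5]. Attaching an $m$-cell in this way adds finitely many simplices of dimension at most $m$.

**Lemma 3.1.** *Let $E$ be a diagram of admissible spaces on $J$, and let $J_0\subset J$ be a subcomplex, possibly empty. Every model over $J_0$ with a morphism to $E|_{J_0}$ extends to a model over $J$ with a morphism to $E$.*

*Proof.* At the simplex $\alpha$ we have a finite complex $Y=L(\partial\alpha)$ of dimension at most $n$ and a map $u:Y\to E(\alpha)$. Let $Y_1$ be the union of $Y$ and the cone over its $(n-2)$-skeleton. If $Y$ is empty, $Y_1$ is a point. Then $Y_1$ is $(n-2)$-connected, and $u$ extends over $Y_1$ because $E(\alpha)$ is $(n-2)$-connected.

The group $\pi_{n-1}Y_1$ is finitely generated, so its image under $u_*$ is finite and negligible. The kernel of $u_*$ has finite index and is therefore finitely generated. Attach $n$-cells to $Y_1$ along finitely many generators of this kernel, and call the result $L(\alpha)$. The map $u$ extends over $L(\alpha)$, and $\pi_{n-1}L(\alpha)\cong\operatorname{im}u_*$. Thus $L(\alpha)$ is admissible. ∎

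### Covers

By a *cover* we mean a finite family $\mathcal F$ of nonempty closed sets whose interiors cover $X$. Its nerve $J$ consists of the nonempty $\alpha\subset\mathcal F$ for which $F_\alpha=\bigcap_{F\in\alpha}F$ is nonempty. For $x\in X$ and a nonempty closed set $A\subset X$, put
$$\alpha(x)=\{F\in\mathcal F:x\in F\},\qquad J_A=\{\alpha\in J:F_\alpha\cap A\ne\emptyset\}.$$

If $\mathcal F'$ refines $\mathcal F$ and has nerve $J'$, define
$$h(\alpha')=\{F\in\mathcal F:F\supset F'_{\alpha'}\}.$$
This is an order-preserving map $h:J'\to J$, and
$$h(J'_A)\subset J_A,\qquad h(\alpha'(x))\subset\alpha(x).\tag{2}$$
We write $|\alpha'|$ for the geometric simplex spanned by $\alpha'$.

**Lemma 3.2.** *Let $B$ be a diagram of $A$-suitable spaces on $J_A$. Every cover $\mathcal F'$ of sufficiently small mesh refines $\mathcal F$ and admits a morphism of diagrams*
$$s_{\alpha'}:|\alpha'|\to B(h\alpha'),\qquad\alpha'\in J'_A.$$

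*Proof.* By relative CW approximation, one simplex at a time, there is a possibly infinite $J_A$-complex $W$ with a morphism $W\to B$ consisting of weak equivalences. It suffices to construct $s$ with values in $W$.

Choose a partition of unity $(\lambda_F)$ on $X$ with $\operatorname{supp}\lambda_F\subset\operatorname{int}F$. Put
$$\beta(x)=\{F:\lambda_F(x)>0\},\qquad A_\alpha=\{x\in A:\beta(x)\subset\alpha\}.$$
The sets $A_\alpha$, $\alpha\in J_A$, are closed, cover $A$, and satisfy $A_\alpha\cap A_\gamma=A_{\alpha\cap\gamma}$. By (F4) and induction on $\dim\alpha$, there is a map $\psi:A\to W$ with $\psi(A_\alpha)\subset W(\alpha)$ for all $\alpha$.

Take the mesh of $\mathcal F'$ so small that, for every $F'\in\mathcal F'$:

- if $F'$ meets $\operatorname{supp}\lambda_F$, then $F'\subset F$;
- if $F'$ meets $A$, then $\psi(F'\cap A)$ lies in the open star of a vertex $v(F')$ of $W$.

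The first condition implies that $\mathcal F'$ refines $\mathcal F$.

Let $\alpha'\in J'_A$ and $x\in F'_{\alpha'}\cap A$. The first condition gives $\beta(x)\subset h\alpha'$, so $\psi(x)\in W(h\alpha')$. By the second, all $v(F')$ with $F'\in\alpha'$ are vertices of the smallest simplex containing $\psi(x)$. Hence $v$ defines a simplicial map sending $|\alpha'|$ into $W(h\alpha')$. ∎

### Refinement

A *stage* is a pair $(\mathcal F,L)$, where $\mathcal F$ is a cover and $L$ is a model over its nerve. A *successor* of this stage is a stage $(\mathcal F',L')$, with $\mathcal F'$ refining $\mathcal F$, together with a map $g:L'\to L$ such that
$$g(L'(\alpha'))\subset L(h\alpha')\qquad(\alpha'\in J').$$
Giving $g$ is the same as giving a morphism $L'\to L\circ h$. By Lemma 3.1, successors of arbitrarily small mesh always exist.

**Lemma 3.3.** *Let $(\mathcal F,L)$ be a stage, and let*
$$L|_{J_A}\xleftarrow{\ \omega\ }E\xrightarrow{\ \eta\ }B$$
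*be morphisms of diagrams on $J_A$. Suppose that every $B(\alpha)$ is $A$-suitable and that the homotopy fibres of every $\eta_\alpha$ are admissible.*

*Then there are successors $(\mathcal F',L',g)$ of arbitrarily small mesh with a morphism*
$$e_{\alpha'}:L'(\alpha')\to E(h\alpha'),\qquad\alpha'\in J'_A,$$
*such that $\omega e_{\alpha'}=g|_{L'(\alpha')}$ and each $\eta e_{\alpha'}:L'(\alpha')\to B(h\alpha')$ is null-homotopic.*

*Proof.* Take $\mathcal F'$ and $s$ from Lemma 3.2. For $\alpha'\in J'_A$, let $P(\alpha')$ be the space of triples $(y,\gamma,z)$, where $y\in|\alpha'|$, $z\in E(h\alpha')$, and $\gamma$ is a path in $B(h\alpha')$ from $s(y)$ to $\eta(z)$. These spaces form a diagram on $J'_A$.

The projection $P(\alpha')\to|\alpha'|$ is a fibration over a contractible base. Its fibres are homotopy fibres of $\eta_{h\alpha'}$, so $P(\alpha')$ is admissible.

Lemma 3.1 gives a model over $J'_A$ with a morphism to $P$. Let $e$ be the third coordinate of this morphism. The second coordinate is a homotopy between $\eta e_{\alpha'}$ and a map factoring through $|\alpha'|$. Thus $\eta e_{\alpha'}$ is null-homotopic.

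Finally, $L\circ h$ is a diagram of admissible spaces on all of $J'$. A second application of Lemma 3.1 extends the model and the morphism $\omega e$ over $J'$. ∎

## 4. The two steps of the construction

In this section, $(\mathcal F,L)$ is a stage and $A\subset X$ is nonempty and closed.

**Proposition 4.1 (acyclicity).** *Let $\Lambda=R$, or let $\Lambda=\mathbb Z/p$ for a prime $p$ not invertible in $R$. Suppose $\dim_\Lambda A\le n$. Then there are successors of arbitrarily small mesh for which*
$$g^*:H^n(L(h\alpha');\Lambda)\to H^n(L'(\alpha');\Lambda)$$
*is zero for every $\alpha'\in J'_A$.*

*Proof.* We apply Lemma 3.3 to
$$L(\alpha)\xleftarrow{\ \omega\ }L(\alpha)^c\xrightarrow{\ \eta\ }\Lambda L(\alpha).$$
Put $T=L(\alpha)$. By (1) and (F5), $\Lambda T$ is an Eilenberg–Mac Lane space $K(H_nT\otimes\Lambda,n)$. The group $H_nT\otimes\Lambda$ is a finite sum of copies of $\Lambda$, so $\Lambda T$ is $A$-suitable.

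The homotopy fibre $\Phi$ of $\eta_\alpha$ is $(n-2)$-connected, and there is an exact sequence
$$0\to C\to\pi_{n-1}\Phi\to\pi_{n-1}T\to1,\qquad C=\operatorname{coker}(\pi_nT\to H_nT\otimes\Lambda).$$

If $n\ge3$, the Hurewicz map $\pi_nT\to H_nT$ is onto, since $T$ is $(n-2)$-connected. If $n=2$, Hopf's theorem identifies its cokernel with $H_2(\pi_1T)$, which is annihilated by $|\pi_1T|$. In both cases its cokernel is negligible. The cokernel of $H_nT\to H_nT\otimes\Lambda$ is also negligible. Hence $C$ is an abelian negligible group. Since $\pi_{n-1}T$ is finite and negligible, $\Phi$ is admissible.

Lemma 3.3 now gives a successor with $e_{\alpha'}^*\eta^*=0$ on $H^n(-;\Lambda)$. By (F5), $\eta^*$ is onto. So $e_{\alpha'}^*=0$, and $g^*=e_{\alpha'}^*\omega^*=0$. ∎

Call $(G,k)$ *relevant for $A$* if:

- $G$ is an $R$-module of the form $\mathbb Q$, $\mathbb Z_{(p)}$, $\mathbb Z/p$ or $\mathbb Z_{p^\infty}$;
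- $2\le k\le n-1$ and $\dim_GA\le k$;
- $G$ is torsion, or $\dim_RA\le n$.

**Proposition 4.2 (dimension).** *Let $(G,k)$ be relevant for $A$. Let $C\subset L(J_A)$ be closed, and let $f:C\to K=K(G,k)$ be a map. There are successors of arbitrarily small mesh for which $fg$, defined on $g^{-1}(C)\cap L'(J'_A)$, extends over $L'(J'_A)$.*

*Proof.* Note that $n\ge3$.

**Step 1: the diagram $E$.** Extend $f$ over a neighbourhood of $C$. Choose subcomplexes $N,M$ of a fine subdivision of $L(J_A)$ such that $N\cup M=L(J_A)$, the map $f$ is defined on $N$, and $M\cap C=\emptyset$.

For $\alpha\in J_A$, put $N_\alpha=N\cap L(\alpha)$ and $M_\alpha=M\cap L(\alpha)$. Form the adjunction space
$$E(\alpha)=N_\alpha\cup(M_\alpha\times K),$$
where $l\in N_\alpha\cap M_\alpha$ is identified with $(l,f(l))$. Define
$$\omega:E(\alpha)\to L(\alpha),\qquad\bar f:E(\alpha)\to K$$
to be the inclusion and $f$, respectively, on $N_\alpha$, and the two projections on $M_\alpha\times K$. These maps are natural in $\alpha$, and
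$$\bar f=f\omega\quad\text{on }\omega^{-1}(C).\tag{3}$$

We will verify the hypotheses of Lemma 3.3 for
$$L(\alpha)\longleftarrow E(\alpha)^c\xrightarrow{\ \eta\ }P_{n-1}\big(E(\alpha)_R\big).\tag{4}$$
This will finish the proof. Indeed, after composing $e_{\alpha'}$ with $E(h\alpha')^c\to E(h\alpha')$, the maps $\bar fe_{\alpha'}$ glue to a map $L'(J'_A)\to K$. By (3), this map extends $fg$.

**Step 2: homology.** Fix $\alpha$, and write $E=E(\alpha)$ and $T=L(\alpha)$. The space $T$ is the pushout of
$$E\longleftarrow M_\alpha\times K\longrightarrow M_\alpha.$$
This is a homotopy pushout, since the left arrow is a cofibration. The right arrow is $2$-connected on each component, because $K$ is simply connected. Hence $E\to T$ is $2$-connected. Since $n\ge3$, both $T$ and $E$ are simply connected.

The projection $M_\alpha\times K\to M_\alpha$ has a section. Excision therefore gives an exact sequence
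$$\cdots\to H_{i+1}T\to D_i\to H_iE\to H_iT\to\cdots,\tag{5}$$
where $D_i=\ker\big(H_i(M_\alpha\times K)\to H_iM_\alpha\big)$.

The reduced homology groups of $K$ are $p$-torsion if $G$ is $p$-torsion. They are $G$-modules if $G$ is $\mathbb Q$ or $\mathbb Z_{(p)}$. By the Künneth formula the same holds for all $D_i$. In every case, $D_i$ is an $R$-module. Also $D_i=0$ for $i<k$, and $D_k=H_0(M_\alpha)\otimes G$.

A negligible group maps trivially to an $R$-module. So (1) and (5) give
$$H_iE\cong D_i\qquad(1\le i\le n-2).\tag{6}$$
Tensoring (5) with $R$ gives an exact sequence
$$H_nT\otimes R\to D_{n-1}\to H_{n-1}E\otimes R\to0,\tag{7}$$
whose surjection factors through $H_{n-1}E$.

**Step 3: the homotopy fibre is admissible.** By (6) and (7), the localization $E^c\to E_R$ is an isomorphism on $H_i$ for $i\le n-2$ and is onto on $H_{n-1}$. By Whitehead's theorem, the same holds for homotopy groups.

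Since $\pi_nP_{n-1}E_R=0$, the homotopy fibre of $\eta$ in (4) is $(n-2)$-connected, and its group $\pi_{n-1}$ is
$$\ker(\pi_{n-1}E\to\pi_{n-1}E\otimes R).$$
This group is negligible.

**Step 4: the target is $A$-suitable.** We must show that $\dim_{\pi_iE_R}A\le i$ for $2\le i\le n-1$. By (6) and (7), $H_iE_R$ is a quotient of $D_i$ for $1\le i\le n-1$. In particular, $E_R$ is $(k-1)$-connected.

Suppose first that $G$ is $\mathbb Z/p$ or $\mathbb Z_{p^\infty}$. Then $\pi_kE_R=H_kE_R$ is a quotient of a finite sum of copies of $G$. Such a quotient is again a sum of copies of $G$, so $\dim_{\pi_kE_R}A\le k$. By the Hurewicz theorem modulo $p$-torsion groups, $\pi_iE_R$ is $p$-torsion for $i\le n-1$. Thus, for $k<i\le n-1$, (F1) gives
$$\dim_{\pi_iE_R}A\le\dim_{\mathbb Z/p}A\le k+1\le i.$$

Now suppose that $G$ is $\mathbb Q$ or $\mathbb Z_{(p)}$, so that $\dim_RA\le n$. Every $D_i$ is a $G$-module, hence $\dim_{D_i}A\le k$. We check that $\dim_{H_iE_R}A\le i$ for all $i\ge k$.

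- For $k\le i\le n-2$, this follows from (6).
- For $i=n-1$, (7) gives $H_{n-1}E_R=D_{n-1}/I$ for an $R$-module $I$. Since $\dim_IA\le n$, (F1) gives $\dim_{D_{n-1}/I}A\le\max\{k,n-1\}=n-1$.
- For $i\ge n$, the group $H_iE_R$ is an $R$-module, so $\dim_{H_iE_R}A\le n\le i$.

By (F3), $\dim_{\pi_iE_R}A\le i$ for all $i\ge2$. ∎

## 5. Proof of Theorem A

### The sequence of stages

We construct stages $(\mathcal F_i,L_i)$, $i\ge1$, with nerves $J_i$ and successor maps $g_i:L_{i+1}\to L_i$, such that the meshes tend to zero. Start with $\mathcal F_1=\{X\}$ and $L_1$ a point.

Write $L_i^A=L_i((J_i)_A)$. By (2), $g_i(L_{i+1}^A)\subset L_i^A$. For $i\ge j$, let $g_{ij}^A:L_i^A\to L_j^A$ be the composite bonding map. There are two kinds of tasks.

An *acyclicity task* is a pair $(A,\Lambda)$, with $A\in\mathcal A$, that satisfies the hypotheses of Proposition 4.1. Performing it at step $i$ means choosing the successor of stage $i$ by that proposition.

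An *extension task of level $j$* consists of a set $A\in\mathcal A$, a pair $(G,k)$ relevant for $A$, a subcomplex $C$ of an iterated barycentric subdivision of $L_j^A$, and a chosen representative $f$ of a homotopy class of maps $C\to K(G,k)$. Performing it at a step $i\ge j$ means applying Proposition 4.2 to $fg_{ij}^A$ on $(g_{ij}^A)^{-1}(C)$.

There are countably many acyclicity tasks. Since $H^k(C;G)$ is countable, there are also countably many extension tasks of each level. At the odd steps, perform each acyclicity task infinitely often. At the steps that are odd multiples of $2^j$, $j\ge1$, perform all extension tasks of level $j$. If no task is assigned to a step, use any successor. Always choose the mesh of $\mathcal F_{i+1}$ below $1/i$.

### The resolution

Let $L_\infty=\varprojlim L_i$, so that $\dim L_\infty\le n$. Define
$$Z=\{(x,(l_i))\in X\times L_\infty:\ l_i\in L_i(\alpha_i(x))\text{ for all }i\},$$
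and let $r:Z\to X$ be the projection. The $i$-th condition says that $(x,l_i)$ lies in the compact set $\bigcup_{\alpha\in J_i}F_\alpha\times L_i(\alpha)$. Hence $Z$ is compact.

If $x\ne y$, then $\alpha_i(x)\cap\alpha_i(y)=\emptyset$ for large $i$, so $L_i(\alpha_i(x))\cap L_i(\alpha_i(y))=\emptyset$. The projection $Z\to L_\infty$ is therefore an embedding, and $\dim Z\le n$.

By (2), $g_i$ maps $L_{i+1}(\alpha_{i+1}(x))$ into $L_i(\alpha_i(x))$, and
$$r^{-1}(x)=\varprojlim L_i(\alpha_i(x)).\tag{8}$$
This is an inverse limit of nonempty $(n-2)$-connected compact polyhedra. Thus $r$ is surjective and $UV^{n-2}$. If $R=\mathbb Z$, the polyhedra are $(n-1)$-connected, and $r$ is $UV^{n-1}$.

### Proof of (a)

The set $r^{-1}(A)$ embeds in $L_\infty^A=\varprojlim L_i^A$. Let $q_j:L_\infty^A\to L_j^A$ be the projections. We claim that $\dim_GL_\infty^A\le k$ whenever $(G,k)$ is relevant for $A$.

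Let $D\subset L_\infty^A$ be closed, and let $\varphi:D\to K(G,k)$ be a map. Since $D=\varprojlim q_j(D)$, the map $\varphi$ is homotopic to $fq_j|_D$ for some $j$ and some $f:q_j(D)\to K(G,k)$. The map $f$ extends over a neighbourhood of $q_j(D)$, and hence over a subcomplex $C\supset q_j(D)$ of an iterated barycentric subdivision of $L_j^A$.

The corresponding extension task was performed at some step. So a map homotopic to $\varphi$ extends over $L_\infty^A$. By the homotopy extension theorem, $\varphi$ extends too. This proves the claim.

Now let $G$ be as in (a), and let $H\in\sigma(G)$. Then $H$ is an $R$-module, and it is torsion if $G$ is. Put $k=\max\{2,\dim_HA\}$. If $k\ge n$, then $\dim_Hr^{-1}(A)\le k$ because $\dim Z\le n$. If $k<n$, then $(H,k)$ is relevant for $A$, and the claim gives the same bound. Bockstein's theorem yields (a).

### Proof of (b)

Let $(A,\Lambda)$ be an acyclicity task and $x\in A$. By (1), the polyhedra in (8) have reduced $\Lambda$-cohomology only in degree $n$. The bonding maps factor as
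$$L_{i+1}(\alpha_{i+1}(x))\to L_i(h\alpha_{i+1}(x))\subset L_i(\alpha_i(x)).$$
By Proposition 4.1, infinitely many of them induce zero on $H^n(-;\Lambda)$. Hence $r^{-1}(x)$ is $\Lambda$-acyclic.

If $\dim_RA\le n$, take $\Lambda=R$. By (F2), the fibre is $G$-acyclic for every $R$-module $G$.

In the other case of (b), each prime $p$ with $\operatorname{Tor}_pG\ne0$ is non-invertible in $R$, so $(A,\mathbb Z/p)$ is an acyclicity task. By the coefficient exact sequence, the fibre is acyclic for every finite subgroup of $G$. Passing to the direct limit, it is $G$-acyclic. ∎

## 6. Proofs of Theorems B and C

We use two immediate consequences of the definition of $\sigma(G)$.

- It contains one of $\mathbb Z_{(p)},\mathbb Z/p,\mathbb Z_{p^\infty}$ if and only if multiplication by $p$ on $G$ is not bijective.
- It contains a torsion-free group if and only if $G$ is not torsion. In that case $\dim_G\ge\dim_{\mathbb Q}$ by (F1).

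**Proof of Theorem B.** We apply Theorem A with $\mathcal A=\{X\}$.

*Case 1: $\dim_{\mathbb Q}X>n$.* Take $R=\mathbb Z$. If $G$ is not torsion, then $\dim_GX>n$, so $(*)$ is automatic and no acyclicity is claimed.

If $G$ is torsion, then $(*)$ follows from (a). If moreover $\dim_GX<n$ and $\operatorname{Tor}_pG\ne0$, then (F1) gives
$$\dim_{\mathbb Z/p}X\le\dim_{\mathbb Z_{p^\infty}}X+1\le\dim_GX+1\le n.$$
So (b) applies.

*Case 2: $\dim_{\mathbb Q}X\le n$.* Put
$$R=\mathbb Z\big[\,1/p:\ \dim_{\mathbb Z_{(p)}}X>n\,\big].\tag{9}$$
Then $\dim_RX\le n$ by (F1). By Theorem A, $r$ is $G$-acyclic and satisfies $(*)$ for every $R$-module $G$.

Suppose $G$ is not an $R$-module. Then $\sigma(G)$ contains one of $\mathbb Z_{(p)},\mathbb Z/p,\mathbb Z_{p^\infty}$ for a prime $p$ with $\dim_{\mathbb Z_{(p)}}X>n$. Since $\dim_{\mathbb Q}X\le n$, (F1) gives
$$\dim_{\mathbb Z/p}X\ge\dim_{\mathbb Z_{p^\infty}}X\ge n.$$
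Hence $\dim_GX\ge n\ge\dim_GZ$, and $(*)$ holds. If $G$ is also torsion-free, then $\mathbb Z_{(p)}\in\sigma(G)$ and $\dim_GX>n$. So every group for which acyclicity is claimed is an $R$-module. ∎

**Proof of Theorem C.** Assume that $\dim_HX\le n$ for all $H\in\overline{\sigma(\mathcal G)}$.

Suppose all groups in $\mathcal G$ are torsion. If $G\in\mathcal G$ and $\operatorname{Tor}_pG\ne0$, then $\mathbb Z/p\in\overline{\sigma(\mathcal G)}$, so $\dim_{\mathbb Z/p}X\le n$. Theorem A with $R=\mathbb Z$ and $\mathcal A=\{X\}$ gives the required $UV^{n-1}$ resolution.

Otherwise $\mathbb Q\in\overline{\sigma(\mathcal G)}$, so $\dim_{\mathbb Q}X\le n$. If multiplication by $p$ is not bijective on some $G\in\mathcal G$, the closure rules give $\mathbb Z_{(p)}\in\overline{\sigma(\mathcal G)}$. Then $\dim_{\mathbb Z_{(p)}}X\le n$. Thus every $G\in\mathcal G$ is a module over the ring (9). The $UV^{n-2}$ resolution of Case 2 above is acyclic for all these groups and satisfies $(*)$ for all abelian groups. ∎

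## 7. Optimality

For $\mathbb Q$-acyclic compacta and $G=\mathbb Q$, the conclusion of the next proposition was observed by Levin [L4]. To treat torsion groups we use a free product. Related uses of amalgamated products in cohomological dimension one appear in Dydak and Yokoi [DY].

**Proposition 7.1.** *If $Y$ is a $UV^1$ compactum and $\dim_GY\le1$ for some $G\ne0$, then $\dim Y\le1$.*

*Proof.* First, every map from $Y$ to a connected aspherical CW complex is null-homotopic. To see this, embed $Y$ in the Hilbert cube and extend the map over a neighbourhood. On a smaller connected open neighbourhood it is trivial on $\pi_1$, and hence null-homotopic.

Let $C\subset Y$ be closed, and let $\varphi:C\to S^1=\partial D^2$ be a map. We show that $\varphi$ extends over $Y$. Extend it to $\psi:Y\to D^2$. Choose disjoint closed discs $D_1,D_2$ in the interior of $D^2$, and let $\Pi$ be the complement of their interiors.

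For $j=1,2$, attach to $\Pi$ the mapping cylinder $K_j$ of an essential map $\partial D_j\to K(G,1)$. The resulting complex $W$ is homotopy equivalent to $K(G,1)\vee K(G,1)$. So it is aspherical, with fundamental group $G*G$. The circle $\partial D^2$ represents a product of two nontrivial elements from different factors, and this product has infinite order.

Since $\dim_GY\le1$, the map $\psi^{-1}(\partial D_j)\to\partial D_j\subset K_j$ extends to a map $\psi^{-1}(D_j)\to K_j$. Together with $\psi|_{\psi^{-1}(\Pi)}$, these extensions give a map $Y\to W$ extending $\varphi$. This map is null-homotopic. Hence $\varphi$ is null-homotopic in $W$.

Let $\widehat W\to W$ be the covering corresponding to the infinite cyclic subgroup generated by $\partial D^2$. The inclusion of $\partial D^2$ lifts to a homotopy equivalence $\iota:S^1\to\widehat W$. Lift the null-homotopy of $\varphi$, starting at $\iota\varphi$. It ends in a map into one discrete fibre, which is null-homotopic because $\widehat W$ is path connected.

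Therefore $\varphi$ is null-homotopic in $S^1$, and it extends over $Y$ by the homotopy extension theorem. ∎

**Proof of Theorem D.** Let $Y$ be a fibre of $r'$. It is $UV^{n-1}$ and has dimension at most $n$. So its reduced cohomology, with any coefficients, is concentrated in degree $n$. By (F2),
$$H^n(Y;G)=H^n(Y;\mathbb Z)\otimes G.$$
Also $H^n(Y;\mathbb Z)$ is torsion-free, since $H^{n-1}(Y;\mathbb Z/p)=0$ for all $p$. Consequently,
$$G'\subset G\quad\Longrightarrow\quad H^n(Y;G')\hookrightarrow H^n(Y;G).\tag{10}$$

Since $\dim_{\mathbb Z}X>n$, the Vietoris–Begle theorem gives a fibre $Y_0$ with $H^n(Y_0;\mathbb Z)\ne0$. In particular, $\dim Y_0\ge2$. Proposition 7.1 then gives
$$\dim_GZ'\ge\dim_GY_0\ge2\qquad\text{for every }G\ne0.$$

If $G$ is not torsion, it contains $\mathbb Z$, so $H^n(Y_0;G)\ne0$ by (10). Thus $\dim_GZ'=n$, and $r'$ is not $G$-acyclic.

If $G$ is torsion and $\dim_GZ'<n$, then every fibre is $G$-acyclic, so $\dim_GX\le\dim_GZ'$. Thus, for every nonzero torsion group $G$,
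$$\dim_GZ'\ge\min\{n,\max\{2,\dim_GX\}\}.$$

These lower bounds apply in particular to $r$. Theorem A(a) and the inequality $\dim Z\le n$ supply the matching upper bounds for $Z$.

Finally, suppose $r'$ is $G$-acyclic. We have seen that $G$ is then torsion. If $\operatorname{Tor}_pG\ne0$, then $r'$ is $\mathbb Z/p$-acyclic by (10), so $\dim_{\mathbb Z/p}X\le n$. By Theorem A(b), $r$ is $G$-acyclic. ∎
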